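\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\begin{document}

\begin{center}
{\large Spectrum of Vertex Models based on Superalgebras without Nesting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the trigonometric vertex models based on $sl(r|2m)^{(2)}$, $osp(r|2m)^{(1)}$ and $osp(2n|2m)^{(2)}$ with any grading, diagonal twist and inhomogeneities. The transfer matrix eigenvalues on $L$ sites are expressed through one explicit soliton tau function. The nested Bethe ansatz equations are replaced by $L$ equations for $L$ unknowns, whatever the rank. We prove that every admissible solution gives an eigenvalue, and that for non-resonant twist and generic inhomogeneities all eigenvalues arise in this way. For all values of the parameters, every eigenvalue is shown to have the nested form of Galleas and Martins, with roots at infinity allowed. The same equations solve the Birman-Wenzl-Murakami loop model on the disc at non-integer rank.
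\end{abstract}

\centerline{PACS numbers: 05.50.+q, 02.30.Ik}
\centerline{Keywords: Bethe Ansatz, Lattice Models, Superalgebras}

\section{Introduction}

Much of what is known exactly in two-dimensional statistical mechanics comes from vertex models whose weights solve the Yang-Baxter equation \cite{BAX}. Trigonometric solutions are attached to affine Lie algebras \cite{JI} and superalgebras \cite{BS}. Galleas and Martins \cite{GM1} wrote them in the Weyl basis for the series $sl(r|2m)^{(2)}$, $osp(r|2m)^{(1)}$ and $osp(2n|2m)^{(2)}$. These weights were later extended to other gradings and derived from the Birman-Wenzl-Murakami (BWM) algebra \cite{GM2}; see also \cite{MDGL,HT}.

The transfer matrices were diagonalized in \cite{GM1} by the nested algebraic Bethe ansatz of \cite{MR}. Formulas of the same kind are known for other gradings \cite{GM3,TS}, and the Bethe vectors of the ungraded models have been studied in depth \cite{GR,LPR}. A nested solution has three drawbacks. First, each level has its own Bethe roots, so the number of unknowns grows like the length times the rank. Second, it does not show that all eigenvalues are reached. The Bethe form of all eigenvalues is a theorem for untwisted quantum affine algebras \cite{FH}, and completeness has been proved for rational $gl(m|n)$ chains \cite{CLV}, but we have found no such result in the literature for the present series. Third, it needs an integer rank, so the related loop models are solved only at fugacities that come from a vertex model \cite{MNR}.

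For $R$-matrices of $gl$ type the nesting can be avoided. The residues of an eigenvalue are then velocities of the classical Ruijsenaars-Schneider system, on a fixed level of its integrals of motion \cite{GZZ,TZZ,BLZZ}. Another elimination of the auxiliary roots is given in \cite{ABG}. The recent extension of this duality to classical systems of types $B$, $C$ and $D$ \cite{KSS} still has a chain of $gl$ type on the quantum side.

Here we address all three drawbacks for the models of \cite{GM1,GM2}. We give $L$ explicit equations, (\ref{main}) below, in which the superalgebra and the twist enter only through one rational function and some fixed rapidities. We prove that their solutions give eigenvalues and generically give all of them. As a consequence, every eigenvalue has the nested form of \cite{GM1}, also for the homogeneous periodic chain and at roots of unity. The equations remain valid for the BWM loop model at arbitrary complex fugacity.

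Several ingredients are borrowed. The reading of residues as velocities comes from \cite{GZZ,BLZZ}, and the soliton solution of the classical system from \cite{RS}. Reductions of the Toda hierarchy by a reflection symmetry were studied in \cite{KZ}, levels of nesting were viewed as B\"acklund transformations in \cite{KLWZ}, and asymptotic regimes are a standard tool in completeness proofs \cite{TV}. The main new step is to show that the quantum spectrum is invariant under one classical flow, along which the chain breaks up into pieces of one and two sites. We do not use the algebraic Bethe ansatz.

Section 2 recalls the models and section 3 develops the method. The results are stated and proved in section 4, and section 5 contains our conclusions. Five appendices give the supporting calculations.

\section{The vertex models}

The local space is $\C^N$ with $N=r+2m=2\ell+\nu$ and $\nu\in\{0,1\}$. The state conjugate to $\alpha$ is $\alpha'=N+1-\alpha$. The parities $p_\alpha=p_{\alpha'}$ may come in any order, and $2m$ of them are odd. The middle state $\alpha=\alpha'$, present when $\nu=1$, is even. For $q\neq0,\pm1$ we put $\delta=q-q^{-1}$ and
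\begin{equation}
q_\alpha=q\ \ (p_\alpha=0,\ \alpha\ne\alpha'),\qquad q_\alpha=-q^{-1}\ \ (p_\alpha=1),\qquad q_\alpha=1\ \ (\alpha=\alpha').
\end{equation}
Each family is specified by the constants $s_1,s_2$ of Table 1, where always $s_2^{-1}-s_2=\delta$. They determine
\begin{equation}
\kappa=s_1\prod_{\alpha=1}^{\ell}q_\alpha^2,\qquad \zeta=s_2\kappa,\qquad
\frac{c_\alpha}{c_{\alpha'}}=\frac{q_\alpha}{s_1}\prod_{\beta=\alpha}^{\ell}q_\beta^{-2}\quad(\alpha\le\ell),
\end{equation}
the non-zero numbers $c_\alpha$ being otherwise free. Let $\chi_{\alpha\alpha}=q_\alpha$, $\chi_{\alpha\alpha'}=q_\alpha^{-1}$ and $\chi_{\alpha\beta}=1$ in all other cases. In terms of the Weyl matrices $e_{\alpha\beta}$ the $R$-matrix is
\begin{gather}
R(x)=R^{\infty}-\frac{\delta}{x-1}P+\frac{\delta\zeta}{x-\zeta}K,\label{R}\\
P=\sum_{\alpha,\beta}e_{\alpha\beta}\otimes e_{\beta\alpha},\qquad
K=\sum_{\alpha,\beta}\frac{c_\alpha}{c_\beta}\,e_{\alpha\beta}\otimes e_{\alpha'\beta'},\\
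R^{\infty}=\sum_{\alpha,\beta}\chi_{\alpha\beta}^{-1}\,e_{\alpha\alpha}\otimes e_{\beta\beta}
-\delta\sum_{\alpha>\beta}\Big(e_{\alpha\beta}\otimes e_{\beta\alpha}-\frac{c_\alpha}{c_\beta}\,e_{\alpha\beta}\otimes e_{\alpha'\beta'}\Big).\label{Rinf}
\end{gather}
Its value at $x=0$ is
\begin{equation}
R^{0}=\sum_{\alpha,\beta}\chi_{\alpha\beta}\,e_{\alpha\alpha}\otimes e_{\beta\beta}
+\delta\sum_{\alpha<\beta}\Big(e_{\alpha\beta}\otimes e_{\beta\alpha}-\frac{c_\alpha}{c_\beta}\,e_{\alpha\beta}\otimes e_{\alpha'\beta'}\Big).\label{R0}
\end{equation}
With $x=e^{2\lambda}$ and $c_\alpha=\epsilon_\alpha q^{t_\alpha}$, the matrix $\check R=PR$ is that of \cite{GM1} divided by $q(x-1)(x-\zeta)$. We allow $N=1,2$ as well.

All tensor products below are ordinary ones. We use the following known properties \cite{GM1,GM2,HT}. The matrices $B=PR^\infty$ and $E=PK$ represent the BWM algebra, and in particular
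\begin{equation}
B^{-1}-B=\delta(1-E),\qquad BE=EB=\kappa E .\label{BWM}
\end{equation}
The $R$-matrix obeys the Yang-Baxter equation and unitarity,
\begin{gather}
R_{12}(x)R_{13}(xy)R_{23}(y)=R_{23}(y)R_{13}(xy)R_{12}(x),\\
\check R(x)\check R(1/x)=\rho(x),\qquad \rho(x)=\rho(1/x)=1-\frac{\delta^2x}{(x-1)^2}=\frac{(x-q^2)(x-q^{-2})}{(x-1)^2}.\label{unit}
\end{gather}

Let $g={\rm diag}(g_\alpha)$, with $g_\alpha g_{\alpha'}=1$ and $g_\alpha=1$ for the middle state. The commuting transfer matrices with inhomogeneities $z_j\ne0$ are
\begin{equation}
T(x)=\tr_0\big[g_0\,R_{0L}(x/z_L)\cdots R_{01}(x/z_1)\big].\label{T}
\end{equation}
They conserve the charges $\mu_\alpha=-\mu_{\alpha'}$, where $\mu_\alpha$ is the number of sites in the state $\alpha$ minus the number in the state $\alpha'$. We work in a fixed sector and set
\begin{equation}
\gamma_\alpha=g_\alpha q_\alpha^{-\mu_\alpha},\qquad \gamma_\alpha\gamma_{\alpha'}=1 .
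\end{equation}
We call the twist \emph{non-resonant} if $q$ is not a root of unity and $g_\alpha/g_\beta\notin\pm q^{\mathbb Z}$ for $\alpha\neq\beta$.

The graded periodic chain of \cite{GM1} is a special case of (\ref{T}). The graded permutations and the supertrace only multiply the contribution of the auxiliary state $\alpha$ by a sign, so this chain corresponds to
\begin{equation}
z_j=1,\qquad g_\alpha=(-1)^{p_\alpha(1+p_1\mu_1+\dots+p_\ell\mu_\ell)}.\label{per}
\end{equation}
In \cite{GM2} the exchange weights carry an extra sign $(-1)^{p_\alpha p_\beta}$. A diagonal similarity transformation moves it into sector dependent signs of the $g_\alpha$.

\section{The soliton ansatz}

We begin by trading $T(x)$ for $L$ commuting operators. Let $\U$ be the set of $z\in(\C^*)^L$ such that $z_j/z_k\neq1,\zeta,q^2$ for all $j\ne k$. Write $R_{jk}=R_{jk}(z_j/z_k)$ and $\rho_{jk}=\rho(z_j/z_k)$. Appendix A shows that on $\U$
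\begin{gather}
T(x)=\sum_\alpha\gamma_\alpha-\delta\sum_{j}\frac{z_jH_j}{x-z_j}+\delta\sum_j\frac{\zeta z_j\bar H_j}{x-\zeta z_j},\label{pf}\\
H_j=R_{j,j-1}\cdots R_{j1}\,g_j\,R_{jL}\cdots R_{j,j+1},\qquad \bar H_j=H_j^{-1}\prod_{k\neq j}\rho_{jk}.\label{H}
\end{gather}
Let $\Sigma$ be the set of pairs $(z,h)$ such that $h=(h_1,\dots,h_L)$ is a joint eigenvalue of the $H_j$ in our sector, and put $\bar h_j=h_j^{-1}\prod_{k\ne j}\rho_{jk}$. This algebraic set is invariant under simultaneous permutations of $z$ and $h$. Joint eigenvalues of commuting matrices vary continuously, so $\Sigma$ is finite over $\U$ and all its components have dimension $L$. Since $R^0$ is triangular, $T(0)=\sum_\alpha g_\alpha q_\alpha^{\mu_\alpha}$. Hence (\ref{pf}) at $x=0$ gives the sum rule
\begin{equation}
\sum_j(h_j-\bar h_j)=\text{a constant independent of }z.\label{sum}
\end{equation}

We now show that $\Sigma$ is invariant under a classical flow. Put $D_j=z_j\partial/\partial z_j$ and $\psi_{jk}=D_j\log\rho_{jk}$. On a dense open subset of $\U$ a joint eigenvalue is locally holomorphic, and so is the projector $\Pi$ on its generalized eigenspace. Let $\langle A\rangle=\tr(\Pi A)/\tr\Pi$. Differentiating the determinant of $H_j$ on this eigenspace gives
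\[
D_k\log h_j=\langle H_j^{-1}D_kH_j\rangle=\langle(D_kH_j)H_j^{-1}\rangle .
\]
Let $y=z_1/z_2$. The operator $H_1$ depends on $z_2$ only through its last factor $\check R_{12}(y)$. Likewise $H_2$ depends on $z_1$ only through its first factor $\check R_{12}(1/y)=\rho_{12}\check R_{12}(y)^{-1}$. Therefore
\[
D_2\log h_1=\langle\check R_{12}(y)^{-1}D_2\check R_{12}(y)\rangle,\qquad
D_1\log h_2=\psi_{12}-\langle\check R_{12}(y)^{-1}D_1\check R_{12}(y)\rangle .
\]
As $D_1=-D_2$ on functions of $y$, permutation symmetry yields
\begin{equation}
D_k\log h_j=D_j\log h_k-\psi_{jk}\qquad(j\neq k).\label{closed}
\end{equation}
Applying $D_j$ to (\ref{sum}) we also get $\sum_k(h_k+\bar h_k)D_j\log h_k=\sum_{k\ne j}(\bar h_j+\bar h_k)\psi_{jk}$. Together these relations say that the vector field
\begin{equation}
\frac{\dot z_j}{z_j}=h_j+\bar h_j,\qquad \frac{\dot h_j}{h_j}=\sum_{k\neq j}(\bar h_j-h_k)\psi_{jk}\label{flow}
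\end{equation}
is tangent to $\Sigma$ on a dense set. It therefore preserves $\Sigma$.

Equations (\ref{flow}) describe a Ruijsenaars-Schneider flow and can be linearized. For non-zero amplitudes $a_k$ and distinct non-zero rapidities $w_k$, $k=1,\dots,L$, define
\begin{equation}
\tau(x)=\sum_{I\subset\{1,\dots,L\}}(-1)^{|I|}x^{L-|I|}A_I,\qquad
A_I=\prod_{k\in I}\Big[a_k\prod_{l<k,\ l\notin I}\rho(w_k/w_l)\Big].\label{tau}
\end{equation}
Introduce the derivations $\partial_\pm=\sum_kw_k^{\pm1}a_k\,\partial/\partial a_k$, which multiply $A_I$ by $\sum_{k\in I}w_k^{\pm1}$. Suppose that the zeros $z_j$ of $\tau$ lie in $\U$, and associate with $(a,w)$ the point $(z,h)$ with $h_j=\partial_+\log z_j$. Appendix B shows that $\partial_-\log z_j=\bar h_j$ and that (\ref{flow}) becomes $\partial_++\partial_-$. Thus the $w_k$ are constant and $\dot a_k=(w_k+w_k^{-1})a_k$.

To locate $\Sigma$ in these variables we separate the sites. Divide them into consecutive blocks of one or two sites, and let $k_b$ be the first site of block $b$. We use the ratios $\eta_b=z_{k_{b+1}}/z_{k_b}$, and the ratio $y=z_{k_b}/z_{k_b+1}$ in each block of two sites. The common scale of the $z_j$ plays no role and is dropped. The $H_j$ are holomorphic at $\eta=0$, so $\Sigma$ extends there.

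At $\eta=0$ the factor $R_{jk}$ becomes $R^0_{jk}$ if $k$ is in an earlier block than $j$, and $R^\infty_{jk}$ if it is in a later one. By (\ref{Rinf}) and (\ref{R0}), their off-diagonal terms raise the label $\alpha$ of the earlier site and lower that of the later site by the same amount. If $b(j)$ is the block of site $j$, they therefore lower the integer $\sum_jb(j)\alpha_j$, which all other terms conserve. So they can be dropped when we compute joint eigenvalues. Each block then becomes an isolated chain with the twist
\begin{equation}
\hat g_\alpha=g_\alpha\,q_\alpha^{\,\mu^<_\alpha-\mu^>_\alpha},\label{eff}
\end{equation}
where $\mu^<$ and $\mu^>$ are the total charges of the earlier and of the later blocks.

The function $\tau$ factorizes in the same way. Let $\epsilon_b=a_{k_{b+1}}/a_{k_b}$, and let $\varphi=a_{k_b+1}/a_{k_b}$ in each block of two sites. Fix a block $b$, scale $a_{k_b}$ to one, and divide $\tau$ by $-a_k$ for each earlier site and by $x$ for each later site. The result is holomorphic at $\epsilon=0$. There only the sets $I$ that contain all earlier blocks and meet no later block survive, and they give the function (\ref{tau}) of block $b$ alone. Hence $z_j/a_{k_b}$ and $h_j$, for $j$ in this block, are holomorphic at $\epsilon=0$ and take the values of the isolated block, provided its zeros are simple. For one site this means $h=w$. For two sites the map $(\varphi,w_1,w_2)\mapsto(y,h_1,h_2)$ has the local inverse (\ref{inv}). Since also $\eta_b/\epsilon_b$ is holomorphic and non-zero, $(\epsilon,\varphi,w)$ are local coordinates on the space of $(\eta,y,h)$.

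We now choose the blocks. Write $L-\sum_{\alpha\le\ell}|\mu_\alpha|=2f+\iota$ with $\iota\in\{0,1\}$, where $\iota=1$ requires $\nu=1$. The first $f$ blocks are pairs $\{2i-1,2i\}$ of zero charge. Then come $\mu_\alpha$ single sites in the state $\alpha$, for each $\alpha$ with $\mu_\alpha>0$ in turn, and finally $\iota$ sites in the middle state. By (\ref{eff}) the eigenvalues $h=w$ of the single sites are
\begin{equation}
w_{2f+1},\dots,w_L:\quad\text{the strings }\gamma_\alpha q_\alpha,\ \gamma_\alpha q_\alpha^3,\dots,\gamma_\alpha q_\alpha^{2\mu_\alpha-1},\ \text{ followed by }1\text{ if }\iota=1.\label{strings}
\end{equation}
Each pair sees the twist $\gamma$. Appendix C shows that its joint spectrum contains the curve
\begin{equation}
w_{2i}=\frac1{w_{2i-1}},\qquad \frac{a_{2i}}{a_{2i-1}}=\frac{\Phi(w_{2i-1})}{\rho(w_{2i-1}^2)},\label{pairs}
\end{equation}
where
\begin{equation}
\Phi(w)=\Phi_0(w)\prod_{\alpha\ne\alpha'}\theta_\alpha(w),\quad
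\theta_\alpha(w)=\frac{w-\gamma_\alpha q_\alpha}{q_\alpha w-\gamma_\alpha},\quad
\Phi_0(w)=\frac{w^2/s_1-\nu\delta w-s_1}{s_2w^2-1/s_2}.\label{Phi}
\end{equation}
We call $(a,w)$ \emph{admissible} if (\ref{strings}) and (\ref{pairs}) hold, all $a_k$ are non-zero, the $w_k$ are distinct and non-zero, and no $w_{2i-1}$ with $i\le f$ equals $\pm q^{\pm1}$ or $\gamma_\alpha q_\alpha^{\pm1}$. Admissible data depend on $L$ free parameters: $f$ rapidities and $L-f$ amplitudes.

It remains to pass from $\epsilon=0$ to the whole chain. Suppose first that the twist is non-resonant and that
\begin{equation}
{\rm Re}\,(w_k+w_k^{-1})\ \text{ decreases strictly from each block to the next.}\label{order}
\end{equation}
This holds on a non-empty open set of $(q,\gamma,w)$. Indeed, take $q>1$ and start each string at a positive number, very small if $q_\alpha=q$ and very large if $q_\alpha=-1/q$. Use widely different scales for different strings, and let the rapidities $w_1\gg w_3\gg\cdots$ of the pairs be larger still.

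The slice $\epsilon=0$ of $\Sigma$ is finite over the $f$ ratios $y$, so it has dimension $f$. It contains the $f$-dimensional manifold $\mathcal C$ defined by (\ref{strings}) and (\ref{pairs}). It therefore coincides with $\mathcal C$ near a generic point $p\in\mathcal C$, which we choose to satisfy (\ref{order}). Project $\Sigma$ to the $L-1$ coordinates $(\epsilon,w_1,w_3,\dots,w_{2f-1})$. The point $p$ is isolated in its fibre, and $\Sigma$ has dimension $L-1$ now that the scale is dropped. Hence a small neighbourhood $\mathcal O$ of $p$ in $\Sigma$ is mapped properly onto a polydisc \cite{CH}.

Take a point of $\mathcal O$ with all $\epsilon_b\ne0$ and follow the flow (\ref{flow}). The $w_k$ stay fixed, and by (\ref{order}) each $|\epsilon_b|$ decreases exponentially. By properness the trajectory remains in a compact part of $\mathcal O$ for all positive times, and its limit points lie in $\mathcal C$. The conserved $w_k$ must then satisfy (\ref{strings}) and $w_{2i}=1/w_{2i-1}$. This makes $a_{2i}/a_{2i-1}$ conserved as well, so the initial point satisfies all of (\ref{pairs}). There is only one admissible point over each point of the polydisc, and the projection is onto. Hence all admissible data near $p$ give points of $\Sigma$.

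The admissible $(q,\gamma,a,w)$ with $z\in\U$ form a connected complex manifold. The condition $(z,h)\in\Sigma$ defines an analytic subset of it, and we have just seen that this subset has positive measure. We conclude that, for all $q$ and $g$,
\begin{equation}
(a,w)\ \text{admissible and }z\in\U\quad\Longrightarrow\quad(z,h)\in\Sigma.\label{key}
\end{equation}

\section{Eigenvalues and Spectral Equations}

We can now state the results. The first one puts no condition on the twist or on the inhomogeneities.

\begin{itemize}
\item {\bf Result I.} \emph{Let admissible data $(a,w)$ solve $\tau(x)=\prod_j(x-z_j)$, that is}
\begin{equation}
\sum_{|I|=k}A_I=\sum_{|I|=k}\ \prod_{j\in I}z_j,\qquad k=1,\dots,L.\label{main}
\end{equation}
\emph{Then $T(x)$ has, in the sector $\mu$, the eigenvalue}
\begin{equation}
\Lambda(x)=\sum_\alpha\gamma_\alpha+\delta\,\frac{\partial_+\tau(x)}{\tau(x)}-\delta\,\frac{\partial_-\tau(x/\zeta)}{\tau(x/\zeta)}.\label{Lam}
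\end{equation}
\end{itemize}

For $z\in\U$ this follows from (\ref{key}) and (\ref{pf}), because $\partial_+\log\tau=-\sum_jz_jh_j/(x-z_j)$ and $\partial_-\log\tau=-\sum_jz_j\bar h_j/(x-z_j)$. The admissible $(q,\gamma,a,w)$ with $z\in\U$ are dense among all admissible ones, so the general case follows by continuity.

As an example, take the periodic chain (\ref{per}) with even $L$ and all charges zero. There are no strings, the right-hand side of (\ref{main}) is $\binom Lk$, and
\begin{equation}
\sum_\alpha\gamma_\alpha=r-2m,\qquad \Phi(w)=\Phi_0(w)\Big(\frac{w-q}{qw-1}\Big)^{r-\nu-2m}.
\end{equation}
The superalgebra enters $\Phi$ through an exponent and the prefactor listed in Table 1. The nested equations for this sector have about $\ell L$ unknowns, while (\ref{main}) has $L$.

\begin{itemize}
\item {\bf Result II.} \emph{Let the twist be non-resonant. For $z$ outside a proper algebraic subset, the family $T(x)$ has simple spectrum in each sector, and every eigenvalue is given by (\ref{Lam}) for an admissible solution of (\ref{main}).}
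\end{itemize}

To prove this, let all blocks be single sites. At $\eta=0$ the joint eigenvalues are labelled by the words $(\alpha_1,\dots,\alpha_L)$ of the sector, and by (\ref{eff}) they satisfy $h_j\in\pm q^{\mathbb Z}g_{\alpha_j}$. They are thus distinct, and near $\eta=0$ the set $\Sigma$ has one simple sheet for each word. If $\zeta\neq1$, the function $\Lambda$ determines $h$, so the spectrum of $T$ is simple. If $\zeta=1$, it determines the $h_j-\bar h_j$. Two words that first differ at site $j$ could then have the same $\Lambda$ only if the product of their $h_j$ at $\eta=0$ were $-1$. Non-resonance forces their $j$-th letters to be conjugate, and then (\ref{eff}) gives the product $q_{\alpha_j}^2\neq-1$.

Each component of $\Sigma$ projects onto $\U$, so it contains one of these sheets. Now merge the sites $j$ and $j+1$ into one block. Along the line $\eta=0$, parametrized by $y=z_j/z_{j+1}$, the joint spectrum is simple except at finitely many points. Analytic continuation along this line and the exchange of the two sites therefore extend to the neighbouring sheets of $\Sigma$. By Appendix C these operations connect all two-site eigenvalues with the same charges. So words related by a move $\alpha\beta\to\beta\alpha$ or $\alpha\alpha'\to\beta\beta'$ at adjacent sites belong to the same component of the quotient $\Sigma/S_L$. These moves connect all words of the sector, and hence $\Sigma/S_L$ is irreducible.

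By (\ref{key}) the admissible data give a constructible subset of $\Sigma/S_L$. It has dimension $L$, since $(\epsilon,\varphi,w)$ are local coordinates. Its complement then has smaller dimension and misses the fibre over a generic $z$. This proves Result II.

We next recover the nested solution. To simplify the notation we take $\mu_\alpha\ge0$ for $\alpha\le\ell$. If $\mu_\alpha<0$, one reads $\gamma_{\alpha'},\mu_{\alpha'},\theta_{\alpha'}$ for $\gamma_\alpha,\mu_\alpha,\theta_\alpha$. Put $M_\alpha=\mu_1+\dots+\mu_\alpha$ and $\zeta_\alpha=\zeta/(q_1\cdots q_\alpha)^2$, with $\zeta_0=\zeta$.

\begin{itemize}
\item {\bf Result III.} \emph{For all $q\ne0,\pm1$, all twists and all inhomogeneities, every eigenvalue of $T(x)$ has the form $\Lambda=\Lambda_0$, where}
\begin{equation}
\Lambda_{\alpha-1}(x)=\gamma_\alpha\frac{Q_{\alpha-1}(x/q_\alpha^2)\,Q_\alpha(q_\alpha x)}{Q_{\alpha-1}(x)\,Q_\alpha(x/q_\alpha)}
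+\gamma_\alpha^{-1}\frac{Q_{\alpha-1}(q_\alpha^2\bar x)\,Q_\alpha(\bar x/q_\alpha)}{Q_{\alpha-1}(\bar x)\,Q_\alpha(q_\alpha\bar x)}
+\Lambda_\alpha(x/q_\alpha)\label{rec}
\end{equation}
\emph{for $\alpha=1,\dots,\ell$, with $\bar x=x/\zeta_{\alpha-1}$. Here $Q_0=\prod_j(x-z_j)$, and $Q_\alpha$ is a non-zero polynomial of degree at most $L$ divisible by $x^{M_\alpha}$. The recursion ends with}
\begin{align}
\nu=1:&\qquad\Lambda_\ell(x)=\frac{Q_\ell(s_2x)\,Q_\ell(x/s_2^2)}{Q_\ell(x)\,Q_\ell(x/s_2)},\label{odd}\\
\nu=0:&\qquad\Lambda_\ell=0,\qquad Q_\ell(x)\propto x^{M_\ell}\,Q_*(x)\,Q_*\big(x/(s_1s_2)\big),\label{even}
\end{align}
\emph{for a polynomial $Q_*$. If $s_1=s_2=1/q_\ell$, then moreover $Q_{\ell-1}\propto x^{M_{\ell-1}}Q_+Q_-$ for polynomials $Q_\pm$ with $Q_*(x)=Q_-(x/q_\ell)$.}
\end{itemize}

Consider first an eigenvalue covered by Result II. Its polynomials can be written in closed form:
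\begin{equation}
Q_\alpha(x)=\tau(x)\Big|_{a_k\to a_k\theta_1(w_k)\cdots\theta_\alpha(w_k)}.\label{Q}
\end{equation}
Indeed, define
\[
\Lambda_\alpha(x)=\sum_{\alpha<\beta<\alpha'}\gamma_\beta+\delta\,\partial_+\log Q_\alpha(x)-\delta\,\partial_-\log Q_\alpha(x/\zeta_\alpha).
\]
Then (\ref{rec}) is the sum of the identities (\ref{D1}) and (\ref{D2}). Since $\rho(q^{\pm2})=0$, a set $I$ contributes to $\tau$ only if it meets each string in an initial segment. As $\theta_\alpha$ vanishes on the first rapidity of the string $\alpha$, that whole string drops out of $Q_\alpha$. It leaves a factor $x^{\mu_\alpha}$ and rescales the free amplitudes of the later single sites. Furthermore $\theta_\alpha(1/w)=1/\theta_{\alpha'}(w)$, so the substitution removes $\theta_\alpha\theta_{\alpha'}$ from $\Phi$ in (\ref{pairs}). Thus $x^{-M_\alpha}Q_\alpha$ is an admissible tau function of the model with $N-2\alpha$ states. Its last step, (\ref{odd}) or (\ref{even}), is established in Appendix D.

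For arbitrary $(q,g,z)$, choose a sequence of parameters covered by Result II that converges to them. Every eigenvalue is a limit of eigenvalues along this sequence. Normalize each of the polynomials $Q_\alpha$, $Q_*$, $Q_\pm$ to unit norm and pass to a convergent subsequence. The limits are non-zero, and (\ref{rec})--(\ref{even}) do not depend on the normalizations. This proves Result III.

With $x=e^{2\lambda}$ the polynomials turn into products of hyperbolic sines, times exponentials that change $\gamma_\alpha$ into $g_\alpha$. Relation (\ref{rec}) is then the nested recurrence of \cite{GM1}, whose Bethe ansatz equations express the cancellation of its apparent poles. A drop in the degree of $Q_\alpha$, or an extra zero at $x=0$, means that some roots lie at $\lambda=\pm\infty$.

Finally, the rank can be made continuous. In the BWM loop model $q$ and $\kappa$ are independent, $\zeta=\kappa/q$, and a closed loop has the fugacity $n_{\rm loop}=1+(\kappa-\kappa^{-1})/\delta$. For $L=2f$ its transfer matrix acts on the $(L-1)!!$ pairings of $L$ points on the boundary of a disc. The definition and the proof of the next statement are in Appendix E.

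\begin{itemize}
\item {\bf Result IV.} \emph{Result I holds for the loop model, for all $\kappa\neq0$, with no strings, with $n_{\rm loop}$ in place of $\sum_\alpha\gamma_\alpha$, and with}
\begin{equation}
\Phi(w)=\frac{qw+1}{w+q}\;\frac{w-\kappa}{\kappa w-1}.\label{Philoop}
\end{equation}
\emph{The excluded rapidities are now $\pm q^{\pm1}$ and $\kappa^{\pm1}$. For generic $(q,\kappa,z)$ the solutions of (\ref{main}) give $(L-1)!!$ distinct eigenvalues, which is the whole spectrum.}
\end{itemize}

\section{Conclusion}

We have reduced the eigenvalue problem of the five families of Table 1 to the single identity $\tau(x)=\prod_j(x-z_j)$. Its size does not depend on the rank, all levels of the nested Bethe ansatz follow from it by the substitution (\ref{Q}), and it extends to loop models that have no integer rank. Its solutions always give eigenvalues and generically give all of them.

At resonant twists or special inhomogeneities, such as (\ref{per}), some eigenvalues may come only from limits of admissible data, in which rapidities collide or reach excluded values. Result III covers these eigenvalues, but we have not classified the limits or the Jordan cells that may go with them. Nor have we constructed the eigenvectors.

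It would be interesting to study (\ref{main}) for large $L$, where it could give the critical behaviour of the loop model at non-integer rank. The dilute BWM models of \cite{GM2} are natural candidates for the same method.

\section*{Appendix A : The commuting operators}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The rule $e_{\beta\alpha}^*=(c_\alpha/c_\beta)e_{\alpha'\beta'}$ defines an anti-automorphism of the matrix algebra, with $g^*=g^{-1}$. Applying it to the first factor and then exchanging the two factors sends $P$ to $K$, $K$ to $P$ and $R^\infty$ to $R^0$. Since $R^0=R^\infty+\delta(P-K)$, this gives the crossing relation
\begin{equation}
R_{jk}(x)^{*_j}=R_{kj}(\zeta/x).\label{cross}
\end{equation}
The triangularity of $R^\infty$ gives $T(\infty)=\sum_\alpha\gamma_\alpha$. The pole terms of $T(x)$ arise by replacing one factor $R_{0j}$ by $P_{0j}$ at $x=z_j$, or by $K_{0j}$ at $x=\zeta z_j$. If $\zeta=1$ the two contributions add. Let $A$ and $C$ be the products to the left and to the right of that factor. Their entries commute and do not act on site $j$, so
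\[
\tr_0(A_0P_{0j}C_0)=(CA)_j,\qquad \tr_0(A_0K_{0j}C_0)=(CA)_j^{*}.
\]
The first expression is $H_j$. By (\ref{cross}) the second is $R_{j+1,j}\cdots R_{Lj}\,g_j^{-1}R_{1j}\cdots R_{j-1,j}$, which equals $\bar H_j$ by unitarity. This proves (\ref{pf}).

The remaining properties go back to Yang \cite{YA}. By the Yang-Baxter equation, conjugation with $\check R_{j,j+1}(z_j/z_{j+1})$ exchanges $z_j$ with $z_{j+1}$ and $H_j$ with $H_{j+1}$. With $A_j=g_jR_{jL}\cdots R_{j3}$ we have $H_1=A_1R_{12}$, $H_2=R_{21}A_2$ and $R_{12}A_1A_2=A_2A_1R_{12}$. Hence $H_1H_2=\rho_{12}A_1A_2=H_2H_1$, and the other pairs commute by exchange.

\section*{Appendix B : Soliton identities}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

We take $(a,w)$ generic, since the final identities extend by continuity. Following \cite{RS}, let $W={\rm diag}(w_k)$ and
\[
X_{kl}=\frac{\delta w_k}{qw_k-w_l/q}\;a_k\prod_{i<k}\rho(w_k/w_i).
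\]
By Cauchy's formula, a principal minor of $X$ is the product of its diagonal entries, divided by $\rho(w_k/w_l)$ for each pair of its indices. This is $A_I$, so $\tau(x)=\det(x-X)$. Moreover
\begin{equation}
\partial_\pm X=W^{\pm1}X,\qquad qWX-q^{-1}XW=\delta\,uv^t\label{rank}
\end{equation}
for two vectors $u,v$. In a basis where $X={\rm diag}(z_j)$, the matrix $W$ becomes $M_{jk}=\delta u_jv_k/(qz_k-z_j/q)$. First order perturbation theory gives $h_j=M_{jj}=u_jv_j/z_j$ and $\partial_-\log z_j=(M^{-1})_{jj}$. Cauchy's formula for $M$ then yields
\begin{equation}
(M^{-1})_{jj}=\bar h_j,\qquad \prod_kw_k=\prod_jh_j\prod_{j<k}\rho_{jk}^{-1},\qquad M_{jk}M_{kj}=h_jh_k(1-\rho_{jk}^{-1}).\label{cauchy}
\end{equation}
The change of basis makes $M$ vary as $\partial_+M=[M,\Gamma]$, where $\Gamma_{jk}=M_{jk}z_k/(z_k-z_j)$ for $j\ne k$. Therefore
\[
\partial_+h_j=\sum_{k\neq j}M_{jk}M_{kj}\,\frac{z_j+z_k}{z_j-z_k}=-h_j\sum_{k\ne j}h_k\psi_{jk}.
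\]
The substitution $w_k\to1/w_k$ preserves $\tau$ and exchanges $\partial_+$ with $\partial_-$, so $\partial_-\log\bar h_j=-\sum_k\bar h_k\psi_{jk}$. As $\partial_-\log(h_j\bar h_j)=\sum_k(\bar h_j-\bar h_k)\psi_{jk}$, we get $\partial_-\log h_j=\bar h_j\sum_k\psi_{jk}$. Adding the two derivatives of $\log h_j$ gives (\ref{flow}).

Now let $\theta(w)=(w-\gamma q)/(qw-\gamma)$ for a number $\gamma$, and let $\tilde\tau(x)=\det(x-X\theta(W))$. This is $\tau$ with $a_k\to a_k\theta(w_k)$. By (\ref{rank}),
\[
\big(qx-X\theta(W)\big)(qW-\gamma)=q\big[(qW-\gamma)(x-X)+\delta\,uv^t\big].
\]
Taking determinants we find
\[
\Psi(x):=\frac{\tilde\tau(qx)}{q^L\tau(x)}=1+\delta\sum_k\frac{v_k\xi_k}{x-z_k},\qquad (qM-\gamma)\xi=u .
\]
The equation for $\xi$ reads $\gamma\xi_j=-u_j\Psi(z_j/q^2)$, that is
\begin{equation}
\gamma\,\mathop{\rm Res}_{x=z_j}\Psi=-\delta z_jh_j\,\Psi(z_j/q^2).\label{lin}
\end{equation}
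This linear system for the residues has determinant $\prod_k(\gamma-qw_k)$, and it fixes $\Psi$ when that is non-zero. We claim that
\begin{equation}
\gamma\,\frac{\tau(x/q^2)\,\tilde\tau(qx)}{\tau(x)\,\tilde\tau(x/q)}=\gamma+\delta\,\partial_+\log\tau(x)-\delta\,\partial_+\log\tilde\tau(x/q).\label{D1}
\end{equation}
The left side is $\gamma\Psi(x)/\Psi(x/q^2)$. So the two sides agree at infinity and, by (\ref{lin}), have the same residues at the zeros of $\tau$. The function $\tau$ depends on $q$ only through $\delta^2$, and $q\to1/q$ inverts $\theta$. Both sides are invariant under $(\tau,\tilde\tau,q,x)\to(\tilde\tau,\tau,1/q,x/q)$, so the residues at the zeros of $\tilde\tau(x/q)$ agree too. This proves (\ref{D1}). The substitution $(w,\gamma,q)\to(1/w,1/\gamma,1/q)$ preserves $\theta$ and gives
\begin{equation}
\gamma^{-1}\frac{\tau(q^2x)\,\tilde\tau(x/q)}{\tau(x)\,\tilde\tau(qx)}=\gamma^{-1}-\delta\,\partial_-\log\tau(x)+\delta\,\partial_-\log\tilde\tau(qx).\label{D2}
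\end{equation}
These identities also hold with $-1/q$ in place of $q$, which leaves $\delta$ unchanged.

\section*{Appendix C : The two-site problem}
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

For $L=2$ we have $z_1+z_2=a_1+\rho(w_1/w_2)a_2$ and $z_1z_2=a_1a_2$. Applying $\partial_+$, using (\ref{cauchy}) and setting $y=z_1/z_2$, we obtain
\begin{equation}
w_1+w_2=h_1+h_2,\quad w_1w_2=\frac{h_1h_2}{\rho(y)},\quad
\rho\Big(\frac{w_1}{w_2}\Big)\frac{a_2}{a_1}=-\frac{y(h_1-w_1)+h_2-w_1}{y(h_1-w_2)+h_2-w_2}.\label{inv}
\end{equation}

Consider the sector of zero charge with twist $\gamma$. There $\omega=(\gamma\otimes1)P$ satisfies $\omega^2=1$, and $H_1=\omega\check R(y)$, $H_2=\rho(y)H_1^{-1}$. The matrix $E$ has rank one, $E=|U\rangle\langle U|$, with $|U\rangle=\sum_\alpha c_\alpha e_{\alpha'}\otimes e_\alpha$ and $\langle U|e_\beta\otimes e_{\beta'}\rangle=1/c_\beta$. Define
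\begin{gather*}
Y=\omega B,\qquad \xi=(w-Y)^{-1}Y|U\rangle,\qquad d=\frac{\delta}{w-1/w},\\
F(w)=\kappa+\delta\langle U|\xi\rangle-\frac dw .
\end{gather*}
In this appendix a bar means $w\to1/w$. By (\ref{BWM}), $\omega(w-Y)=(w-Y^{-1})\omega-\delta(E-1)$. Apply this to $\xi$ and use
\[
(w-Y^{-1})^{-1}|U\rangle=-\frac{\bar\xi}{w},\qquad (w-Y^{-1})^{-1}\xi=\frac{\xi-w^{-2}\bar\xi}{w-1/w}.
\]
The result is $\omega\xi=-d\,\xi-w^{-1}F\bar\xi$. Then $\omega^2=1$ gives
\begin{equation}
F\bar F=1-d^2=\rho(w^2),\label{FF}
\end{equation}
a relation familiar from the skein theory of the BWM algebra \cite{BB}.

This relation determines $F$. For generic $\gamma$, the triangular matrix $Y=(\gamma\otimes1)R^\infty$ has the distinct eigenvalues $u_\alpha=\gamma_\alpha q_\alpha$. So $F$ has at most simple poles, at $\pm1$ and at the $u_\alpha$, and $F(\infty)=\kappa$. By (\ref{FF}),
\[
F=\kappa\,\frac{(w-\beta_1)(w-\beta_2)}{w^2-1}\prod_{\alpha\in S}\frac{w-1/u_\alpha}{w-u_\alpha},\qquad \beta_1\in\{q^{\pm1}\},\quad\beta_2\in\{-q^{\pm1}\},
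\]
for some set $S$ of states with $\alpha\neq\alpha'$. The coefficient of $1/w$ at infinity must equal $\delta\langle U|Y|U\rangle=\delta\kappa\sum_\alpha\gamma_\alpha$. As the $\gamma_\alpha$ with $\alpha\le\ell$ are free, $S$ contains all such states and $\beta_1+\beta_2=-\nu\delta$. Finally $F(0)=1/\kappa$ gives $\beta_1\beta_2=-s_1^{-2}$. Comparing with (\ref{Phi}) we arrive at
\begin{equation}
\bar F=(s_2-d/w)\,\Phi(w),\label{FPhi}
\end{equation}
which holds for all $\gamma$ by continuity.

Now take the data (\ref{pairs}) with $w_1=w$. They give
\begin{equation}
y+y^{-1}+2=\rho(w^2)\,(1+\Phi)^2/\Phi .\label{yy}
\end{equation}
For non-resonant twist this function is finite at $w=\infty$ and has a pole at every $u_\alpha$. For the middle state $u_\alpha=1$, and the pole is present because $\Phi(1)=1$. So $y$ is not constant, and for generic $w$ we have $z\in\U$. Put $k=\delta/(y-1)$ and define $t$ by $h_1-w=kt$. Then (\ref{inv}) gives
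\[
h_1-\frac1w=\frac{ky}{t},\qquad d=\frac{(y-1)t}{y-t^2},\qquad \Phi=\frac{y(1-t^2)}{y^2-t^2},
\]
and hence
\begin{equation}
\Phi\,(t+yd)=y(t-d),\qquad \Phi\,(y+dt)=1-dt .\label{two}
\end{equation}
On the other hand $H_1=Y-k\omega+\delta\zeta\,\omega E/(y-\zeta)$ acts by
\[
H_1\xi=(w+kd)\,\xi+\frac{kF}{w}\,\bar\xi+\frac{s_2(F+d/w)-y}{y-\zeta}\;Y|U\rangle ,
\]
and by the barred formula on $\bar\xi$. Let $\phi=w\bar F\xi+(t-d)\bar\xi$. Using (\ref{FF}), the terms with $\xi$ and $\bar\xi$ cancel in $(H_1-h_1)\phi$, and we are left with
\[
(y-\zeta)(H_1-h_1)\phi=\big[\bar F(s_2t-yw)+s_2w(1-dt)-y(t-d)\big]\,Y|U\rangle .
\]
Since $s_2-d/w=1/s_2-dw$, relation (\ref{FPhi}) gives $\bar F(s_2t-yw)=\Phi\,[t+yd-s_2w(y+dt)]$. The bracket therefore vanishes by (\ref{two}). Its vanishing can also be written as $\delta s_2\langle U|\phi\rangle=(y-\zeta)(w\bar F+t-d)$. Thus $\phi=0$ would imply $\xi=\bar\xi$, which is false for $w\ne1/w$. So $\phi$ is an eigenvector with the joint eigenvalue $(h_1,h_2)$, as claimed in section 3.

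It remains to check the connectivity used for Result II, where the twist is non-resonant. As $w\to u_\alpha$, one of $y^{\pm1}$ tends to infinity by (\ref{yy}), and $h_1+h_2\to u_\alpha+1/u_\alpha$. These $N$ limits are distinct. Hence the one curve parametrized by $w$ reaches all $N$ sheets of the sector of zero charge. Any other sector either has dimension one or is spanned by the words $\alpha\beta$ and $\beta\alpha$. In the second case the eigenvalues of $H_1$ solve
\[
h^2-(\gamma_\alpha+\gamma_\beta)h+\gamma_\alpha\gamma_\beta\,\rho(y)=0 .
\]
Up to a square the discriminant is $(\gamma_\alpha-\gamma_\beta)^2(y-1)^2+4\gamma_\alpha\gamma_\beta\delta^2y$. Its zeros are simple because $\gamma_\alpha/\gamma_\beta\neq q^{\pm2}$, so the two sheets are connected.

\section*{Appendix D : The last step of the nesting}
\setcounter{equation}{0}
\renewcommand{\theequation}{D.\arabic{equation}}

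After $\ell$ steps we have $\zeta_\ell=s_1s_2$ and $\Phi=\Phi_0$. Powers of $x$ affect neither $\Lambda_\ell$ nor the right side of (\ref{odd}). It is enough to treat generic data.

If $\nu=1$, the function $\Lambda_\ell$ is by Result I the transfer matrix of the model with $N=1$. Its only weight is
\[
R(x)=\frac{(s_2x-1)(x/s_2^2-1)}{(x-1)(x/s_2-1)},
\]
and this gives (\ref{odd}).

If $\nu=0$ and $s_1s_2=-1$, then $\Phi_0=-1$ and only the $f$ pairs are left. Let $\bar I$ be obtained from $I$ by exchanging the two members of every pair. The factors of $A_I$ that couple different pairs do not change, while each pair with one member in $I$ contributes a sign. So $A_{\bar I}=(-1)^{|I|}A_I$. It follows that $\tau$ is even and that $\partial_-\tau(-x)=\partial_+\tau(x)$, which is (\ref{even}).

If $\nu=0$ and $s_1=s_2$, consider the model with $N=2$, $q_1=1/s_1$ and charge $\mu\ge0$. Here $\zeta=1$ and $R$ is diagonal. Its weights are $(x/q_1-q_1)/(x-1)$ for equal states and $(q_1x-1/q_1)/(x-1)$ for opposite states. By (\ref{key}), generic admissible data give the joint eigenvalue of some word. Let the zeros of the monic polynomials $Q_+$ and $Q_-$ be the $z_j$ of its sites in the states $1$ and $2$. Then $\tau=Q_+Q_-$ and
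\begin{equation}
\Lambda=\gamma_1q_1^{2\mu}\,\frac{Q_+(x/q_1^2)\,Q_-(q_1^2x)}{Q_+(x)\,Q_-(x)}
+\gamma_1^{-1}q_1^{-2\mu}\,\frac{Q_+(q_1^2x)\,Q_-(x/q_1^2)}{Q_+(x)\,Q_-(x)}.\label{diag}
\end{equation}
Let $\Psi=q_1^{-2f}x^\mu Q_-(q_1^2x)/Q_+(x)$. The first term of (\ref{diag}) is $\gamma_1\Psi(x)/\Psi(x/q_1^2)$, and its residue at a zero $z_j$ of $Q_+$ is $-\delta z_jh_j$. So $\Psi$ satisfies (\ref{lin}) there. At the zeros of $Q_-$ both sides of (\ref{lin}) vanish. By uniqueness,
\[
Q_1(x)=x^\mu\,Q_-(x/q_1)\,Q_-(q_1x).
\]
The first two terms of (\ref{rec}) then reproduce (\ref{diag}), so $\Lambda_1=0$. This settles the case $q_\ell=1/s_1$. Generic data with only pairs and $\Phi=\Phi_0$ arise from this model with $\mu=0$, as one sees by dividing each $a_k$ by $\theta_1(w_k)$. Hence (\ref{even}) holds for the other value of $q_\ell$ too.

\section*{Appendix E : The loop model}
\setcounter{equation}{0}
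\renewcommand{\theequation}{E.\arabic{equation}}

The states are tangles in a disc with $L=2f$ ends. They are taken modulo regular isotopy, the relations (\ref{BWM}) for a crossing $B$ and a cup-cap $E$, and the value $n_{\rm loop}$ of a closed loop. This space has a basis labelled by the $(L-1)!!$ pairings \cite{MW}. The tile
\[
\check R(x)=B-\frac{\delta}{x-1}+\frac{\delta\zeta}{x-\zeta}\,E,\qquad \zeta=\kappa/q,
\]
satisfies the Yang-Baxter equation and (\ref{unit}) for every $\kappa$ \cite{JO}. The transfer matrix surrounds the disc by a ring of tiles $\check R(x/z_j)$.

A quarter turn of a tile exchanges $B$ with $B^{-1}$ and $1$ with $E$. It therefore sends $\check R(x)$ to $\check R(\zeta/x)$, which replaces (\ref{cross}). At the poles $x=z_j$ and $x=\zeta z_j$ the tile $j$ is smoothed in its two possible ways. The strand $j$ then travels once around the disc, in one direction or the other. These operators are $H_j$ and $\bar H_j$, and their product is $\prod_k\rho_{jk}$ by unitarity. The exchange and commutation properties follow from the Yang-Baxter equation as in Appendix A. At $x=0$ and $x=\infty$ the ring lies above or below all strands and can be shrunk, so $T(0)=T(\infty)=n_{\rm loop}$. Thus (\ref{pf}) and (\ref{sum}) hold, and (\ref{closed}) and (\ref{flow}) follow as before.

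Take the $f$ blocks $\{2i-1,2i\}$ and the state in which the two sites of each block are joined by an arc. At $\eta=0$ the travelling strand passes over both legs, or under both legs, of every other arc, and can be pulled off it. So this state is a joint eigenvector, with the eigenvalues of the two-site problem. That problem is the case $\omega=1$, $Y=\kappa$, $\langle U|U\rangle=n_{\rm loop}$ of Appendix C, for which directly
\[
F(w)=\frac{\kappa w-1}{w-\kappa}\;\frac{w^2+\delta w-1}{w^2-1}.
\]
Relation (\ref{FPhi}) with $s_2=1/q$ gives (\ref{Philoop}). For generic $\kappa$ the function (\ref{yy}) has a pole at $w=\kappa$, so $y$ is not constant. The slice $\eta=0$ of $\Sigma$ therefore contains $\mathcal C$, and the proof of Result I applies unchanged.

For completeness, let $q\to1$ at fixed $\kappa\neq\pm1$. Then $\rho\to1$, $\Phi(w)\to(w-\kappa)/(\kappa w-1)$ and
\[
\tau(x)\to\prod_{i=1}^f(x-a_{2i-1})\big(x-\Phi(w_{2i-1})\,a_{2i-1}\big).
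\]
For generic $z$, each pairing of the $z_j$ gives a solution of the limiting equations with non-zero Jacobian. It persists as an admissible solution for $q$ near $1$. The limit of $(\Lambda-n_{\rm loop})/\delta$ has the residue $-z_j\Phi^{-1}(z_k/z_j)$ at $x=z_j$, where $k$ is the partner of $j$. So different pairings give different eigenvalues. The set of $(q,\kappa,z)$ for which (\ref{main}) yields $(L-1)!!$ distinct eigenvalues is constructible, and we have shown that it has an interior point. It therefore contains a Zariski open set, which proves Result IV.

\section*{Tables}

\noindent\underline{Table 1}: The constants of the five families and the prefactor $\Phi_0$ of (\ref{Phi}).

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
Superalgebra & $s_1$ & $s_2$ & $\zeta$ & $\Phi_0(w)$\\ \hline\hline
$sl(2n+1|2m)^{(2)}$ & $1$ & $-q$ & $-q^{2n-2m+1}$ & $(w-q)/(1-qw)$\\ \hline
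$sl(2n|2m)^{(2)}$ & $q^{-1}$ & $-q$ & $-q^{2n-2m}$ & $-1$\\ \hline
$osp(2n|2m)^{(1)}$ & $q^{-1}$ & $q^{-1}$ & $q^{2n-2m-2}$ & $(q^2w^2-1)/(w^2-q^2)$\\ \hline
$osp(2n+1|2m)^{(1)}$ & $1$ & $q^{-1}$ & $q^{2n-2m-1}$ & $(qw+1)/(w+q)$\\ \hline
$osp(2n|2m)^{(2)}$ & $-q$ & $-q$ & $q^{2n-2m+2}$ & $(w^2-q^2)/(q^2w^2-1)$\\ \hline
\end{tabular}
\end{center}

\end{document}
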